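\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\av}[2]{\Big\langle #1\Big\rangle_{#2}}

\begin{document}

\noindent
{\bf\large Symmetrized last passage percolation without Pfaffians or evacuation}

\begin{quote}\small
The distribution of the last passage time in each of the five symmetry classes of
the geometric percolation model is an average over a classical group. We give short
proofs of these formulas of Baik and Rains, with all the parameters treated by Forrester
and Rains. Starting from one local growth rule, the symplectic formula comes from a
single tridiagonal matrix and the orthogonal formula from a parity argument.
The two remaining symmetrizations are handled without domino tableaux.
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
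\end{center}

\section{Introduction}

The connection between last passage percolation and the classical groups can already be seen
on a lattice with one site. If $\Pr(x=k)=(1-q^2)q^{2k}$, then
$\Pr(x\le l)/(1-q^2)=1+q^2+\cdots+q^{2l}$. This is the determinant of the $l\times l$
tridiagonal matrix with $1+q^2$ on the diagonal and $q$ beside it. Writing the entries
as integrals, first against exponentials and then against sines, one finds
$$
\frac{\Pr(x\le l)}{1-q^2}=\av{|\det(1+qU)|^2}{U(l)}=\av{\det(1+qU)}{Sp(2l)},
$$
where the averages are with respect to Haar measure. Baik and Rains \cite{BR01a,BR01b}
obtained formulas of this kind for Johansson's model \cite{Jo00} of any size, and for its
four symmetrizations.

The derivation in \cite{BR01a} uses the Robinson--Schensted--Knuth (RSK) correspondence
to reach a bounded sum of Schur functions, and representation theory to evaluate the sum.
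For $U(l)$, $O(l)$ and $Sp(2l)$ that paper also has an approach through invariant
theory and a straightening algorithm. Forrester and Rains \cite{FR07} replace the
representation theory by a series of Pfaffian evaluations, arranged by the parity
of the bound and the component of the group. They rely on Greene's theorem, on
Sch\"utzenberger's evacuation and, for the last two symmetry classes, on domino
tableaux and 2-quotients. Bisi and Zygouras \cite{BZ} avoid evacuation by treating
anti-diagonal symmetry as a point-to-line problem, as we shall. Their answer is in terms
of interpolating characters, for which they prove a Weyl formula. Walkers with a wall were
related to involutions by Baker and Forrester \cite{BF01}. The walks of our Section 4 are
essentially the marked up-down tableaux which Huh, Kim, Krattenthaler and Okada
\cite{HKKO23,HKKO25} use to interpret the determinants in bounded Littlewood identities.

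Our purpose is to prove the lattice formulas of \cite{FR07} with less machinery.
The combinatorial starting point is the known local form of RSK
\cite{Fo95,Pa01,Kr06,DY25}, and the little we need of it is proved below. The
simplification lies in what comes next.
\begin{itemize}
\item For anti-diagonal symmetry, all the transfer matrices are linear functions of one tridiagonal
matrix. Its spectral measure gives the symplectic average directly, and no Schur function occurs.
The same matrix deals with symmetry about both diagonals.
\item For diagonal symmetry, no multiple integral is evaluated. The one that arises
depends only on parities and relative order, and this determines it for all $l$ and both
components of $O(l)$ at once.
\item For point reflection, folding a chain of partitions in half turns the condition on the
last passage time into an ordinary step rule.
\end{itemize}
We quote Weyl's eigenvalue densities \cite{We39} and the Cauchy--Binet formula, in its discrete and
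integral forms. In the last two sections only, we also quote the classical product identities of
Littlewood and Cauchy.

Section 2 contains the local rule and the unitary formula. Section 3, which is not
used later, deduces the Bernoulli variant. The two central results of \cite{FR07}, its
Propositions 1 and 2, are proved in Sections 4 and 5, and the two further symmetrizations
in Sections 6 and 7.

\section{The Johansson model and a local rule}

Let $X=[x_{i,j}]$ have non-negative integer entries, with rows numbered upwards. Let
$G(i,j)$ be the largest sum of entries along an up/right path from $(1,1)$ to $(i,j)$, so that
\begin{equation}\label{G}
G(i,j)=\max\big(G(i,j-1),G(i-1,j)\big)+x_{i,j},\qquad G(i,0)=G(0,j)=0.
\end{equation}
The last passage time $L$ is the value of $G$ at the top right corner. A variable is
geometric with parameter $c<1$ if it equals $k\ge0$ with probability $(1-c)c^k$.
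In every model the parameters are non-negative, and entries not identified by a symmetry
are independent. We call $\Pr(X)/\Pr(0)$ the weight of $X$, and write $Z(l)$ for the total
weight of the matrices with $L\le l$. Thus $Z(l)$ is a polynomial in the parameters, and
$\Pr(L\le l)=\Pr(X=0)Z(l)$.

For partitions, write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$.
In terms of column lengths this says $\lambda'_k-\mu'_k\in\{0,1\}$ for all $k$. The number
of odd columns of $\lambda$ is $o(\lambda)=\lambda_1-\lambda_2+\lambda_3-\cdots$.

Let $\gamma$ be a path from $(m,0)$ to $(0,n)$ made of right steps $(i,j-1)\to(i,j)$ and
down steps $(i,j)\to(i-1,j)$. Let $D$ consist of the sites $(i,j)$, $i,j\ge1$, lying weakly
below and to the left of some vertex of $\gamma$. A \emph{chain} assigns a partition to each
vertex of $\gamma$, with $\emptyset$ at both ends, so that neighbours are related by
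$\prec$ along right steps and by $\succ$ along down steps. Its weight has a factor $b_j$ for
each box added on entering column $j$, and a factor $a_i$ for each box removed on leaving row $i$.

\begin{lemma}\label{growth}
{\rm(a)} There is a bijection from arrays on $D$ to chains, under which the chain has weight
$\prod(a_ib_j)^{x_{i,j}}$ and the partition at each vertex $(i,j)$ has first part $G(i,j)$.

{\rm(b)} Let $\gamma$ be symmetric about the diagonal, and $a_i=b_i=q_i$. Keeping the
first half of the chain gives a bijection from symmetric arrays to half chains, which start at
$\emptyset$ and end on the diagonal at an unrestricted partition $\lambda$. The half chain has weight
$\prod_{i<j}(q_iq_j)^{x_{i,j}}\prod_i q_i^{x_{i,i}}$, and $o(\lambda)=\sum_i x_{i,i}$.
\end{lemma}

\begin{proof}
Put $\emptyset$ on both axes. Given $\kappa,\mu,\nu$ at $(i-1,j-1)$, $(i,j-1)$, $(i-1,j)$,
define $\lambda$ at $(i,j)$ by
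\begin{equation}\label{rule}
\lambda_1=\max(\mu_1,\nu_1)+x_{i,j},\qquad
\lambda_{k+1}=\max(\mu_{k+1},\nu_{k+1})+\min(\mu_k,\nu_k)-\kappa_k .
\end{equation}
The first parts then obey (\ref{G}). The condition $\kappa\prec\mu,\nu$ says that each $\kappa_k$ lies in
the interval $[\max(\mu_{k+1},\nu_{k+1}),\min(\mu_k,\nu_k)]$. The condition $\lambda\succ\mu,\nu$ says
that $\lambda_{k+1}$ lies in the same interval and $\lambda_1\ge\max(\mu_1,\nu_1)$. The rule reflects each
interval, so for fixed $\mu,\nu$ it is a bijection $(\kappa,x_{i,j})\mapsto\lambda$.
Also $|\lambda|+|\kappa|=|\mu|+|\nu|+x_{i,j}$, so replacing $\mu\succ\kappa\prec\nu$ by
$\mu\prec\lambda\succ\nu$ multiplies the weight of a chain by $(a_ib_j)^{x_{i,j}}$. When $D$ is empty
the only chain consists of empty partitions. Adding sites one at a time proves (a).

The rule is symmetric in $\mu$ and $\nu$, so transposing the array reverses the chain.
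Symmetric arrays therefore correspond to palindromic chains, and the weight of such a chain is the square of
that of its first half. On the diagonal $\mu=\nu$, and (\ref{rule}) gives
$o(\lambda)=o(\kappa)+x_{i,i}$. This proves (b).
\end{proof}

Fix $l$. As with the dual paths of \cite{FR07}, regard a partition with $\lambda_1\le l$ as $l$ particles at the distinct
sites $\xi_k(\lambda)=\lambda'_k+l-k$ $(k=1,\dots,l)$ of $\mathbb Z_{\ge0}$. Site $0$ is occupied exactly when
$\lambda_1<l$. For a band matrix $M$ indexed by $\mathbb Z_{\ge0}$, put
$$
M[\lambda,\mu]=\det\big[M_{\xi_j(\lambda),\xi_k(\mu)}\big]_{j,k=1,\dots,l}.
$$
The Cauchy--Binet formula reads $(MN)[\lambda,\mu]=\sum_{\nu_1\le l}M[\lambda,\nu]N[\nu,\mu]$.
Let $S$ be the shift matrix, with entries $S_{y+1,y}=1$ and all others zero. Particles that move
by $0$ or $1$ cannot overtake one another, so only the identity permutation contributes to a minor of $1+cS$. Hence
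\begin{equation}\label{step}
(1+cS)[\lambda,\mu]=(1+cS^T)[\mu,\lambda]=
\begin{cases}c^{|\lambda|-|\mu|},&\mu\prec\lambda,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
A sum over chains with all first parts at most $l$ is thus a minor of a product of such matrices.

We need two more forms of Cauchy--Binet. Write $\Delta(t)=\prod_{j<k}(t_j-t_k)$. If $p_y$ is a
monic polynomial of degree $y$ for each $y\ge0$, then $\Delta(t)=\det[p_{l-j}(t_k)]$. If in addition
$fp_y=\sum_{y'}M_{y',y}p_{y'}$, then
\begin{equation}\label{expand}
\Delta(t)\prod_{k=1}^lf(t_k)=\sum_{\lambda_1\le l}M[\lambda,\emptyset]\det\big[p_{\xi_j(\lambda)}(t_k)\big].
\end{equation}
The integral form is Andr\'eief's identity
\begin{equation}\label{And}
\det\Big[\int\phi_j\psi_k\,d\omega\Big]_{j,k=1,\dots,l}
=\frac1{l!}\int\det[\phi_j(z_k)]\det[\psi_j(z_k)]\prod_{k=1}^ld\omega(z_k).
\end{equation}

The eigenvalues $z_k=e^{i\theta_k}$ of a matrix in $U(l)$ have density $\Delta(z)\Delta(z^{-1})/l!$ with
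respect to $\prod d\theta_k/2\pi$. The unitary formula now follows in the usual way, through
Gessel's Toeplitz determinant \cite{Ge90}.

\begin{prop}\label{pU}
Let $X$ be $m\times n$, with $x_{i,j}$ geometric with parameter $a_ib_j$. Then
$$
\Pr(L\le l)=\prod_{i,j}(1-a_ib_j)\av{\prod_{i=1}^m\det(1+a_iU^{-1})\prod_{j=1}^n\det(1+b_jU)}{U(l)}.
$$
\end{prop}

\begin{proof}
Take $\gamma$ along the top and right sides of $X$. By Lemma \ref{growth}(a) and (\ref{step}),
$Z(l)=M[\emptyset,\emptyset]$ with $M=\prod_i(1+a_iS^T)\prod_j(1+b_jS)$. The $(y',y)$ entry of
$(S^T)^uS^v$ is $\delta_{y'+u,y+v}$, so $M_{y',y}$ is the mean of
$z^{y-y'}\prod_i(1+a_i/z)\prod_j(1+b_jz)$ over the unit circle. Apply (\ref{And}).
\end{proof}

\section{Bernoulli entries}

Let $X$ be $m\times n$ with $\Pr(x_{i,j}=k)=(a_ib_j)^k/(1+a_ib_j)$ for $k=0,1$, and let $L^{01}$ be the
maximum of $\sum_ix_{i,j_i}$ over $j_1\le\cdots\le j_m$. This model needs no new bijection, because a
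Bernoulli row is the inverse of a geometric row. The inversion is the familiar one between
noncommutative elementary and complete symmetric functions (cf.\ \cite{FG98}).

\begin{prop}
If all $a_i<1$, then
$$
\Pr(L^{01}\le l)=\prod_{i,j}(1+a_ib_j)^{-1}
\av{\prod_{i=1}^m\det(1-a_iU^{-1})^{-1}\prod_{j=1}^n\det(1+b_jU)}{U(l)}.
$$
\end{prop}

\begin{proof}
Consider the vector space whose basis consists of the integer sequences $0\le g_1\le\cdots\le g_n$. Let $T_j$ replace
$g_k$ by $\max(g_k,g_j+1)$ for all $k\ge j$. Applying $T_j^{x_{i,j}}$ in the order $j=1,\dots,n$ takes
$G(i-1,\cdot)$ to $G(i,\cdot)$. In the opposite order it replaces $g_k$ by $\max_{j\le k}(g_j+x_{i,j})$,
which is the recursion for $L^{01}$. So the weighted sums over a geometric row and over a Bernoulli row are
$$
K(a)=(1-ab_nT_n)^{-1}\cdots(1-ab_1T_1)^{-1},\qquad (1+ab_1T_1)\cdots(1+ab_nT_n)=K(-a)^{-1},
$$
as formal series in $a$. For an operator $A$, let $\psi(A)$ be the sum of the coefficients in $A(0,\dots,0)$ of the
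sequences with $g_n\le l$. Proposition \ref{pU} evaluates $\psi(K(a_m)\cdots K(a_1))$ for every $m$:
replace each $K(a)$ by $\det(1+aU^{-1})$, multiply by $\prod_j\det(1+b_jU)$, and average.
On comparing coefficients, the same rule evaluates $\psi$ on any polynomial in the coefficients of $K$.
It sends $K(-a)^{-1}=\sum_{r\ge0}(1-K(-a))^r$ to $\det(1-aU^{-1})^{-1}$, whose series converges uniformly for $a<1$.
\end{proof}

In the last display of \cite[\S3]{FR07} the roles of the $a_i$ and $b_j$ should be exchanged, as the case $m=l=1$, $n=2$ shows.

\section{Symmetry about the anti-diagonal}

Let $X$ be $n\times n$ with $x_{i,j}=x_{n+1-j,n+1-i}$. For $i+j\le n$ let $x_{i,j}$ be geometric with
parameter $q_iq_{n+1-j}$, and on the anti-diagonal let
\begin{equation}\label{beta}
\Pr(x_{i,n+1-i}=k)=\frac{1-q_i^2}{1+\beta q_i}\,\beta^{k\bmod2}q_i^k .
\end{equation}
Write $x_{i,n+1-i}=2k_i+\epsilon_i$ with $\epsilon_i\in\{0,1\}$. Then $k_i$ is geometric with parameter $q_i^2$,
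and $\epsilon_i$ is independent of it, with weight $(\beta q_i)^{\epsilon_i}$. Keep the triangle $i+j\le n+1$ and
replace its anti-diagonal entries by the $k_i$. This array has the weights of Lemma \ref{growth}(a), with
$a_i=q_i$ and $b_j=q_{n+1-j}$, and we let $G$ refer to it. A path across $X$ meets the anti-diagonal once, and
the best way to leave a given anti-diagonal site is the mirror image of the best way to reach it. Therefore
\begin{equation}\label{line}
L=\max_i\big(2G(i,n+1-i)+\epsilon_i\big).
\end{equation}

From now on put
$$
Q(U)=\prod_{i=1}^n\det(1+q_iU),\qquad f(t)=\prod_{i=1}^n(1+q_i^2+q_it),\qquad t_k=z_k+z_k^{-1}.
$$
A matrix in $Sp(2l)$ has eigenvalues $z_1^{\pm1},\dots,z_l^{\pm1}$, so that $Q(U)=\prod_kf(t_k)$. Their density with respect to
$\prod d\theta_k/2\pi$ on $[-\pi,\pi]^l$ is
\begin{equation}\label{WSp}
\frac1{2^ll!}\Delta(t)^2\prod_{k=1}^l|1-z_k^2|^2 .
\end{equation}

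\begin{prop}\label{pS}
We have
\begin{align}
\Pr(L\le2l)&=\prod_i\frac{1-q_i^2}{1+\beta q_i}\prod_{i<j}(1-q_iq_j)
\av{\frac{Q(U)}{\det(1-\beta U)}}{Sp(2l)}&&(\beta\le1),\label{Seven}\\
\Pr(L\le2l+1)&=\prod_i(1-q_i^2)\prod_{i<j}(1-q_iq_j)\av{Q(U)}{Sp(2l)}&&(\text{all }\beta).\label{Sodd}
\end{align}
\end{prop}

\begin{proof}
By (\ref{line}), $L\le2l+1$ means that $G\le l$ on the anti-diagonal. This does not involve the $\epsilon_i$, so
(\ref{Sodd}) follows from the case $\beta=0$ of (\ref{Seven}).

For $L\le2l$ we need in addition that $\epsilon_i=0$ whenever $G(i,n+1-i)=l$. Take for $\gamma$ the zigzag
$(n,0),(n,1),(n-1,1),\dots,(1,n),(0,n)$. Both steps at the corner $(i,n+1-i)$ have parameter $q_i$.
The sum over $\epsilon_i$ gives a factor $1+\beta q_i$ if the partition at this corner has $\lambda_1<l$, that is,
if site $0$ is occupied, and a factor $1$ otherwise. This factor is a principal minor of the diagonal matrix $1+\beta q_iP$,
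where $P={\rm diag}(1,0,0,\dots)$. Since $S^TS=1$ and $PS=S^TP=0$, the corner contributes
$$
(1+q_iS^T)(1+\beta q_iP)(1+q_iS)=1+q_i^2+q_iJ,\qquad J:=S+S^T+\beta P.
$$
The matrix $J$ is the same at every corner, so
\begin{equation}\label{fJ}
Z(2l)=f(J)[\emptyset,\emptyset].
\end{equation}

It remains to diagonalize $J$, which is done by polynomials of Bernstein--Szeg\H o type. Put $p_0=1$, $p_1=t-\beta$ and $p_{y+1}=tp_y-p_{y-1}$, so that
$tp_y=\sum_{y'}J_{y',y}p_{y'}$. Then
\begin{equation}\label{chi}
\chi_y(z):=\frac{1-z^2}{1-\beta z}\,p_y(z+z^{-1})=z^{-y}-z^{y+1}\frac{z-\beta}{1-\beta z},
\end{equation}
because both sides satisfy the recurrence and they agree for $y=0,1$. For $\beta\le1$ the last fraction is analytic on
the closed unit disc and has modulus one on the circle (for $\beta=1$ it is $-1$). The cross terms in
$\chi_y\overline{\chi_{y'}}$ therefore have mean zero, and the other two terms each have mean $\delta_{y,y'}$.
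So the $p_y$ are orthonormal for
$$
d\omega=\frac12\Big|\frac{1-z^2}{1-\beta z}\Big|^2\frac{d\theta}{2\pi},\qquad z=e^{i\theta},
$$
and $f(J)_{y',y}=\int fp_yp_{y'}\,d\omega$. Now (\ref{And}) gives
$Z(2l)=\frac1{l!}\int\Delta(t)^2\prod_kf(t_k)\,d\omega(z_k)$, which by (\ref{WSp}) is the average in (\ref{Seven}).
\end{proof}

The condition $\beta\le1$ is implicit in \cite{FR07} and cannot be dropped: for $\beta>1$, $l=1$ and all $q_i=0$, the
right side of (\ref{Seven}) is $\beta^{-2}$. Formula (\ref{fJ}) holds for every $\beta$. The factor $1-q_iq_j$ in (\ref{Sodd})
is misprinted as $1-q_iq_{n+1-j}$ in the arXiv version of \cite{FR07}.

\section{Symmetry about the diagonal}

Let $X$ be $n\times n$ with $x_{i,j}=x_{j,i}$. The entries are geometric, with parameter $q_iq_j$ for $i<j$ and
$\alpha q_i$ for $i=j$. For integers $\rho_1\ge\cdots\ge\rho_l$, define
$$
s_\rho(u_1,\dots,u_l)=\det\big[u_k^{\rho_j+l-j}\big]\big/\Delta(u),
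$$
and let $s_\rho(U)$ be its value at the eigenvalues of $U$.

On either component of $O(l)$, the eigenvalues $u_1,\dots,u_l$ consist of pairs $z_1^{\pm1},\dots,z_r^{\pm1}$ and a
set $E\subseteq\{1,-1\}$, which is fixed by $l$ and the determinant. The angles $\theta_k\in[0,\pi]$ have density proportional to
\begin{equation}\label{WO}
\prod_{j<k}|z_j-z_k|^2|z_j-z_k^{-1}|^2\prod_k\prod_{\varepsilon\in E}|z_k-\varepsilon|^2 .
\end{equation}
The next statement is classical. We begin as in \cite{FR07}, by cancelling $\Delta(u)$ against the density, but
then have no need to compute what is left.

\begin{lemma}\label{parity}
The average $\langle s_\rho(U)\rangle_{O(l)}$ is $1$ if every $\rho_j$ is even, and $0$ otherwise.
\end{lemma}

\begin{proof}
Fix a component. Up to a constant, (\ref{WO}) is the product of all the factors of $\Delta(u)$ except the
$z_k-z_k^{-1}$. So the average of $s_\rho$ over the component is the value at $\xi_j=\rho_j+l-j$ of
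$$
I(\xi)=C\int_{[0,\pi]^r}\det\big[u_k^{\xi_j}\big]\prod_{k=1}^r\frac{d\theta_k}{\sin\theta_k},
$$
an antisymmetric function of $\xi\in\mathbb Z^l$. Take the Laplace expansion of the determinant along the pairs of columns $z_k,z_k^{-1}$
and the single columns $\varepsilon\in E$. Each term integrates to a constant times a product of factors $\varepsilon^{\xi_j}$ and
$$
\frac1\pi\int_0^\pi\frac{\sin N\theta}{\sin\theta}\,d\theta=
\begin{cases}\operatorname{sgn}N,&N\text{ odd},\\0,&N\text{ even},\end{cases}\qquad N=\xi_j-\xi_{j'} .
$$
Thus $I(\xi)$ depends only on the parities of the entries and on the relative order of entries of opposite parity.

Now let $\xi_j=\rho_j+l-j$, a strictly decreasing sequence. If two neighbours $\xi_j,\xi_{j+1}$ have the same parity, exchanging them
changes none of these data, so $I=-I=0$. Otherwise all the $\rho_j$ have the same parity. If they are even, the data are those of
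$\rho=(0,\dots,0)$, for which $s_\rho=1$. If they are odd, the data are those of $\rho=(1,\dots,1)$, for which $s_\rho=\det U$,
and the two components cancel.
\end{proof}

\begin{prop}\label{pO}
We have
$$
\Pr(L\le l)=\prod_i(1-\alpha q_i)\prod_{i<j}(1-q_iq_j)\av{\det(1+\alpha U)\,Q(U)}{O(l)}.
$$
\end{prop}

\begin{proof}
Put $h(u)=(1+\alpha u)\prod_i(1+q_iu)$. Given $\lambda$, there is exactly one $\mu\succ\lambda$ with $o(\mu)=0$. It is obtained by adding a
box to each odd column, so $\mu_1=\lambda_1$ and $|\mu|-|\lambda|=o(\lambda)$. Apply Lemma \ref{growth}(b), with the half chain
along the top row. By (\ref{step}),
$$
Z(l)=\sum_{\lambda_1\le l}\alpha^{o(\lambda)}\Big(\prod_i(1+q_iS)\Big)[\lambda,\emptyset]
=\sum_{\mu_1\le l,\ o(\mu)=0}h(S)[\mu,\emptyset].
$$
On the other hand, (\ref{expand}) with $p_y(u)=u^y$ gives $\det h(U)=\sum_{\mu_1\le l}h(S)[\mu,\emptyset]\,s_{\mu'}(U)$.
By Lemma \ref{parity} the average of this is $Z(l)$.
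\end{proof}

\section{Symmetry about both diagonals}

Let $X$ be $2n\times2n$ with both of the preceding symmetries, and let $q_{2n+1-i}=q_i$. The anti-diagonal entry
$x_{i,2n+1-i}$ has the law on the right of (\ref{beta}). The other entries are geometric, with parameter $\alpha q_i$ on
the diagonal and $q_iq_j$ off it. The case treated in \cite{FR07} is $\beta=0$. General $\beta$, as in \cite{BR01a}, takes no extra work.

For a symmetric function $F$, expanding the numerator of $s_\rho$ shows that
\begin{equation}\label{coef}
\text{the coefficient of }\prod_kz_k^{\rho_k+l-k}\text{ in }\Delta(z)F(z)\text{ is }\av{F(z)s_\rho(z^{-1})}{U(l)} .
\end{equation}
We also use Littlewood's identity of formal power series \cite[I.5, Examples]{Ma95},
\begin{equation}\label{Lit}
\sum_{\lambda_1\le l}\alpha^{o(\lambda)}s_{\lambda'}(z_1,\dots,z_l)=\prod_k(1+\alpha z_k)\prod_{j\le k}(1-z_jz_k)^{-1}.
\end{equation}
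As in the classical derivation of branching rules, its role is to cancel part of a Weyl denominator.

\begin{prop}
For $\beta<1$,
$$
\Pr(L\le2l)=\prod_{i=1}^n\frac{1-\alpha q_i}{1+\beta q_i}\prod_{i,j=1}^n(1-q_iq_j)
\av{\frac{\det(1+\alpha U)}{\det(1-\beta U)}\,|Q(U)|^2}{U(l)}.
$$
For every $\beta$, the probability $\Pr(L\le2l+1)$ is the value of the right side at $\beta=0$.
\end{prop}

\begin{proof}
The second statement follows from the first by (\ref{line}), as before. The triangular array of Section 4 is now symmetric, and the first half of the zigzag
passes $n$ corners and ends at $(n,n)$. With Lemma \ref{growth}(b) in place of (a), the derivation of (\ref{fJ}) gives
\begin{equation}\label{both}
Z(2l)=\sum_{\lambda_1\le l}\alpha^{o(\lambda)}f(J)[\lambda,\emptyset].
\end{equation}
Take $M=f(J)$ in (\ref{expand}) and multiply by $\prod_k(1-z_k^2)/(1-\beta z_k)$. Since
$t_j-t_k=(z_j^{-1}-z_k^{-1})(1-z_jz_k)$, the result is
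$$
\Delta(z^{-1})F(z)=\sum_{\lambda_1\le l}f(J)[\lambda,\emptyset]\det\big[\chi_{\xi_j(\lambda)}(z_k)\big],
\qquad F(z):=\prod_{j\le k}(1-z_jz_k)\prod_k\frac{f(t_k)}{1-\beta z_k}.
$$
By (\ref{chi}), $\chi_y$ is $z^{-y}$ plus positive powers of $z$. So $f(J)[\lambda,\emptyset]$ is the coefficient of
$\prod_kz_k^{-\xi_k(\lambda)}$ on the left. By (\ref{coef}) with $z$ inverted, this is $\langle F(z)s_{\lambda'}(z)\rangle_{U(l)}$.
Substitute in (\ref{both}) and sum by (\ref{Lit}). This may be done under the average, which is the constant term of a Laurent
series whose exponents are bounded below. The factors $1-z_jz_k$ cancel, and $\prod_kf(t_k)=|Q(U)|^2$ for $U\in U(l)$.
\end{proof}

\section{Symmetry under point reflection}

Let $X$ be $2n\times2n$ with $x_{i,j}=x_{2n+1-i,2n+1-j}$ geometric with parameter $a_ib_j$, where $a_{2n+1-i}=a_i$ and
$b_{2n+1-j}=b_j$. The model of \cite{FR07} has $a_i=b_i=q_i$. Let $L^\square$ be the last passage time of Proposition \ref{pU} with $m=n$.

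\begin{prop}
With $l_1=\lceil l/2\rceil$ and $l_2=\lfloor l/2\rfloor$,
$$
\Pr(L\le l)=\Pr(L^\square\le l_1)\Pr(L^\square\le l_2).
$$
\end{prop}

\begin{proof}
The lower $n$ rows have independent entries and determine $X$. Lemma \ref{growth}(a) turns them into a chain
$\emptyset=\lambda^0\prec\cdots\prec\lambda^{2n}\succ\cdots\succ\lambda^{3n}=\emptyset$, with $\lambda^j_1=G(n,j)$ for $j\le2n$.
The best path across $X$ that leaves row $n$ in column $j$ collects $G(n,j)+G(n,2n+1-j)$. So $L\le l$ means
\begin{equation}\label{cond}
\lambda_1^{n+s}+\lambda_1^{n+1-s}\le l\qquad(s=1,\dots,n).
\end{equation}

Pairs of partitions with $\lambda_1+\mu_1\le l$ correspond bijectively to weakly decreasing $\rho\in\mathbb Z^l$ by
$\rho_k=\lambda'_k-\mu'_{l+1-k}$, the encoding used for rational tableaux \cite{St87}. The positive entries record $\lambda$ and the negative entries record $\mu$.
Fold the chain at $\lambda^n$: for $0\le s\le2n$ let $\rho^s$ encode $(\lambda^{n+s},\lambda^{n-s})$, where $\lambda^j=\emptyset$ for $j<0$.
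Under (\ref{cond}) all these pairs satisfy the required bound.

For $1\le s\le n$, interlacing says that $\max(\rho_k,0)$ and $\min(\rho_k,0)$ each increase by $0$ or $1$ from $\rho^{s-1}$ to $\rho^s$.
Condition (\ref{cond}) says that no entry passes from negative to positive in this step. Together they say exactly that
$\rho^s-\rho^{s-1}\in\{0,1\}^l$. Each unit of increase has weight $b_{n+s}=b_{n+1-s}$. In the remaining $n$ steps the entries decrease by $0$ or $1$, with weights
$a_n,\dots,a_1$, and end at $\rho^{2n}=0$. This forces $\rho^s\ge0$ for $s\ge n$. The only further constraint is that $\rho^0$ encodes two equal partitions, that is,
\begin{equation}\label{sd}
\rho^0=(\sigma_1,\dots,\sigma_{l_1},-\sigma_{l_2},\dots,-\sigma_1)
\end{equation}
for a partition $\sigma$ with at most $l_2$ parts.

By multilinearity of the determinant, $s_\rho(z)\prod_k(1+cz_k^{\pm1})=\sum c^{|e|}s_{\rho\pm e}(z)$, summed over the $e\in\{0,1\}^l$ for which $\rho\pm e$ is weakly decreasing.
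Reading the sequences backwards from $\rho^{2n}=0$, we see that those with a given $\rho^0$ have total weight equal to the coefficient of $\prod_kz_k^{\rho^0_k+l-k}$ in $\Delta(z)\Phi(z)$, where
$$
\Phi(z)=\prod_{k}\prod_{i=1}^n(1+a_iz_k)(1+b_i/z_k).
$$
Split $z=(u,v)$ into $l_1$ and $l_2$ variables, so that
$\Delta(z)=\Delta(u)\Delta(v)\prod_ju_j^{l_2}\prod_{j,k}(1-v_k/u_j)$.
Apply (\ref{coef}) in $u$ and in $v$, using (\ref{sd}) and $s_{(-\sigma_{l_2},\dots,-\sigma_1)}(v^{-1})=s_\sigma(v)$. This gives
$$
Z(l)=\sum_\sigma\av{\Phi(u)\Phi(v)\,s_\sigma(u^{-1})s_\sigma(v)\prod_{j,k}(1-v_k/u_j)}{U(l_1)\times U(l_2)}.
$$
Only finitely many degrees in $v$ contribute, so we may use Cauchy's formal identity
$\sum_\sigma s_\sigma(u^{-1})s_\sigma(v)=\prod_{j,k}(1-v_k/u_j)^{-1}$ \cite[I, (4.3)]{Ma95} under the average. It leaves
$Z(l)=\langle\Phi\rangle_{U(l_1)}\langle\Phi\rangle_{U(l_2)}$. Finally $\Pr(X=0)=\prod_{i,j\le n}(1-a_ib_j)^2$, and Proposition \ref{pU}, with $U$ replaced by $U^{-1}$, identifies the two factors.
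\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BR01a} J.~Baik and E.M.~Rains, Algebraic aspects of increasing subsequences,
\emph{Duke Math. J.} {\bf109} (2001), 1--65.

\bibitem{BR01b} J.~Baik and E.M.~Rains, Symmetrized random permutations, arXiv:math/9910019.

\bibitem{BF01} T.H.~Baker and P.J.~Forrester, Random walks and random fixed-point free involutions,
arXiv:math/0107128.

\bibitem{BZ} E.~Bisi and N.~Zygouras, Transition between characters of classical groups, decomposition of
Gelfand--Tsetlin patterns and last passage percolation, arXiv:1905.09756.

\bibitem{DY25} E.~Dimitrov and Z.~Yang, A note on last passage percolation and Schur processes, arXiv:2510.04713.

\bibitem{Fo95} S.~Fomin, Schur operators and Knuth correspondences,
\emph{J. Combin. Theory Ser. A} {\bf72} (1995), 277--292.

\bibitem{FG98} S.~Fomin and C.~Greene, Noncommutative Schur functions and their applications,
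\emph{Discrete Math.} {\bf193} (1998), 179--200.

\bibitem{FR07} P.J.~Forrester and E.M.~Rains, Symmetrized models of last passage percolation and
non-intersecting lattice paths, arXiv:0705.3925.

\bibitem{Ge90} I.M.~Gessel, Symmetric functions and P-recursiveness,
\emph{J. Combin. Theory Ser. A} {\bf53} (1990), 257--285.

\bibitem{HKKO23} J.~Huh, J.S.~Kim, C.~Krattenthaler and S.~Okada, Bounded Littlewood identities for cylindric
Schur functions, arXiv:2301.13117.

\bibitem{HKKO25} J.~Huh, J.S.~Kim, C.~Krattenthaler and S.~Okada, Bounded Littlewood identities with fixed number
of odd rows or odd columns, arXiv:2510.11054.

\bibitem{Jo00} K.~Johansson, Shape fluctuations and random matrices,
\emph{Comm. Math. Phys.} {\bf209} (2000), 437--476.

\bibitem{Kr06} C.~Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes,
\emph{Adv. Appl. Math.} {\bf37} (2006), 404--431.

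\bibitem{Ma95} I.G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Pa01} I.~Pak, Hook length formula and geometric combinatorics,
\emph{S\'em. Lothar. Combin.} {\bf46} (2001), B46f.

\bibitem{St87} J.R.~Stembridge, Rational tableaux and the tensor algebra of $gl_n$,
\emph{J. Combin. Theory Ser. A} {\bf46} (1987), 79--120.

\bibitem{We39} H.~Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
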